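# The Exact Curvature Condition for the Mean Curvature Flow of Area-Decreasing Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $M=\Sigma_1\times\Sigma_2$ be a product of closed Riemannian manifolds of arbitrary dimensions $n,m\ge2$. Let $\mathfrak S$ be the part of the Grassmannian bundle of $M$ formed by the graphs of area-decreasing linear maps. We find a curvature condition that is necessary and sufficient for the mean curvature flow to preserve $\mathfrak S$. Under this condition alone, the flow of an area non-increasing map exists for all time, is uniformly bounded in every $C^k$, and subconverges to a minimal graph. The whole flow converges if the metrics are real analytic, and it may fail to converge otherwise. If $\Sigma_1$ also has non-negative Ricci curvature, the limits of area-decreasing maps are totally geodesic. As an application, every area-decreasing self-map of an irreducible symmetric space of compact type is null-homotopic.

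# 1 Introduction

Hamilton's maximum principle for systems [6] reduces the invariance of a set under a geometric flow to an inequality along the boundary of that set. For graphs moving by mean curvature in higher codimension, the main example since Wang's paper [18] has been the set of area-decreasing planes. Its invariance and the convergence of the flow have been proved under a series of sufficient curvature conditions. In this article we determine the exact condition, and show that nothing more is needed for the flow to approach minimal graphs.

Let $M=\Sigma_1\times\Sigma_2$, where $\Sigma_1,\Sigma_2$ are closed connected Riemannian manifolds of dimensions $n,m\geq2$, and put $d=\min(n,m)$. Let $\mathfrak G'$ be the bundle of $n$-planes in $TM$ that are graphs of linear maps $T\Sigma_1\to T\Sigma_2$. Denote the singular values of such a map by $\lambda_1\ge\lambda_2\ge\cdots\geq 0$, and set
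$$\mathfrak S=\{\lambda_1\lambda_2<1\}\subset\mathfrak G'.$$
A smooth map $f:\Sigma_1\to\Sigma_2$ is *area-decreasing* if the Gauss map of its graph lies in $\mathfrak S$. It is *area non-increasing* if $\lambda_1\lambda_2\le1$. A subset of $\mathfrak G'$ is *preserved* if, whenever the Gauss map of a smooth graph lies in it, the same holds along the mean curvature flow of that graph.

Write $K_1,K_2$ for the sectional curvatures and $\mathrm{Ric}_1$ for the Ricci curvature of $\Sigma_1$. Our condition is the following.

**Condition (C).** For every $2\le q\le d$, all $x\in\Sigma_1$, $y\in\Sigma_2$, and all orthonormal $a_1,\dots,a_q\in T_x\Sigma_1$ and $b_1,\dots,b_q\in T_y\Sigma_2$,
$$\mathrm{Ric}_1(a_1,a_1)+\mathrm{Ric}_1(a_2,a_2)\ \ge\ \frac12\sum_{i=1}^2\ \sum_{k\le q,\ k\ne i}\big(K_1(a_i,a_k)+K_2(b_i,b_k)\big).$$

**Theorem A** *Let $\Lambda>0$. The set $\{\lambda_1\lambda_2<\Lambda\}$ is preserved if and only if $\Lambda=1$ and (C) holds. Under (C), the set $\{\lambda_1\lambda_2\le1\}$ is also preserved, and a flow starting in it lies in $\mathfrak S$ for all $t>0$ unless $\lambda_1\lambda_2\equiv1$ initially.*

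**Theorem B** *Assume (C), and let $f$ be area non-increasing. The mean curvature flow of its graph exists for all time and consists of graphs of maps $f_t$, which are bounded in every $C^k$ uniformly in $t$. Every sequence $t_j\to\infty$ has a subsequence along which $f_{t_j}$ converges smoothly to a map with minimal graph. If the metrics are real analytic, $f_t$ converges as $t\to\infty$.*

When $\Sigma_1$ has non-negative Ricci curvature we can identify the limits.

**Theorem C** *Assume (C) and $\mathrm{Ric}_1\ge0$. Let $f$ be area non-increasing, with $\lambda_1\lambda_2<1$ at some point. Then every limit in Theorem B is area-decreasing and has a totally geodesic graph. If $\mathrm{Ric}_1>0$ at some point, then $f_t$ converges smoothly to a constant map.*

Analyticity cannot be removed from the last sentence of Theorem B, nor $\mathrm{Ric}_1\ge0$ from Theorem C. Examples are given at the end of Section 5.

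Wang [18] treated $m=2$ with constant curvatures $k_1\ge|k_2|$. Tsui and Wang [16] removed the restriction on $m$, and variable curvature was allowed in [8] and [12]. Savas-Halilaj and Smoczyk [13] treated $n=m=2$ with $\min K_1\ge\max K_2$, including negative curvature. The closest earlier results are these.

- For $m=2$, Assimos, Savas-Halilaj and Smoczyk [1] proved preservation and long-time existence under a lower bound on the bi-Ricci curvature of $\Sigma_1$, which is exactly (C) in that case. Their convergence theorem also assumes $\mathrm{Ric}_1\ge\max(0,\sup K_2)$.
- For $n\ge m$, Tsai, Tsui and Wang [15] proved convergence to a constant map in two cases. The first is $K_1\ge1$ and $K_2<\frac{2n-m-1}{m-1}$. The second is $\mathrm{Ric}_1\ge\mathrm{Ric}_2$ and $K_1+K_2>0$, with $K_1\geq0$ if $n>m$.
- Lee, Tam and Wan [9] widened these conditions and proved rigidity for area non-increasing maps.

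By Theorem A, every hypothesis on fixed metrics that makes $\mathfrak S$ invariant implies (C). For constant curvatures, (C) reads
$$2(n-1)k_1\ge(q-1)(k_1+k_2)\qquad\text{for }q=2\text{ and }q=d .$$
Thus Theorems A–C contain both theorems of [18]. They also give convergence for hyperbolic manifolds of any dimension with $k_2\le(2n-3)k_1<0$.

The proofs use two new ingredients. The first is a gradient estimate that is uniform in time and needs no curvature assumption. Its outline is that of the elliptic estimates of Bombieri, De Giorgi and Miranda [2] and Wang [19]; see also [5]. The new step is an $(n-1)$-dimensional monotonicity formula for the projection of the flow to $\Sigma_1$, which gives a Poincaré-type inequality on the evolving graphs. The second ingredient is a continuous family of smaller preserved subsets of $\mathfrak S$, which yields Theorem C.

Here are two applications.

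**Corollary** *(a) Let $\Sigma_1$ be Einstein, with positive Ricci curvature and non-negative sectional curvature; for example, an irreducible symmetric space of compact type and any rank. Then every area-decreasing map $\Sigma_1\to\Sigma_1$ is null-homotopic.*

*(b) Let $\Sigma_1$ be arbitrary, let $K_2<0$, and let $f:\Sigma_1\to\Sigma_2$ be any smooth map. If the metric of $\Sigma_2$ is multiplied by a small enough constant, the conclusions of Theorem B hold for $f$.*

The identity map shows that (a) is sharp. For maps $S^n\to S^m$ with $n\geq m$, Theorem A shows that the constant $\frac{2n-m-1}{m-1}$ of [15] is the exact limit for preserving a bound on $\lambda_1\lambda_2$ by this flow. We do not determine the best constant for null-homotopy by other deformations. For $S^7\to S^4$, for instance, the flow gives $3$, while the Hopf map has $\lambda_1\lambda_2=4$.

# 2 Analysis of the Grassmannian bundle

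Given the graph of a linear map $L$, choose orthonormal bases $\{a_i\}$, $\{b_i\}$ with $La_i=\lambda_ib_i$ for $i\le d$ and $La_i=0$ for $i>d$. Put $\lambda_i=0$ for $i>d$, and
$$s_i=\frac{\lambda_i^2}{1+\lambda_i^2},\qquad c_i=\frac{\lambda_i}{1+\lambda_i^2},\qquad \Theta=1-s_1-s_2 .$$
Then $c_i^2=s_i(1-s_i)$ and $\mathfrak S=\{\Theta>0\}$. For $i,k\le d$ define
$$r_i=\mathrm{Ric}_1(a_i,a_i),\qquad \kappa_{ik}=K_1(a_i,a_k)+K_2(b_i,b_k)\quad(i\ne k),\qquad\kappa_{ii}=0 .$$
Regard $r,s$ as vectors and $\kappa$ as a symmetric matrix, and put $R=r-\kappa s$.

**Definition 2.1** *A function on $\mathfrak G'$ is admissible if it has the form $\Phi=\sum\phi_is_i$ with constants $1=\phi_1=\phi_2\ge\phi_3\ge\dots\ge\phi_d\ge0$. Its curvature term is*
$$\mathcal R_\Phi=w\cdot R,\qquad w_i=\phi_is_i(1-s_i).$$
*For real $\nu\in[2,d]$, $\Phi_\nu$ denotes the admissible function with $\phi_i=\min\{1,(\nu-i+1)_+\}$.*

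Thus $\Phi_\nu$ increases continuously from $\Phi_2=s_1+s_2$ to $\Phi_d=\sum s_i$. We assume (C) for the rest of this section.

**Lemma 2.1** *(a) If $i\ne j$, $\omega\geq 0$ and $0\le2\mu_k\le\omega$, then*
$$\omega\kappa_{ij}+\sum_{k\ne i,j}\mu_k(\kappa_{ik}+\kappa_{jk})\le\omega(r_i+r_j).\tag{2.1}$$
*(b) If $s_1+s_2=1$, then $\mathcal R_{\Phi_2}=s_1s_2(R_1+R_2)\ge0$.*

*(c) If $\mathrm{Ric}_1\ge0$ and $y\in[0,1]^d$, then $y\cdot\kappa y\le2r\cdot y$.*

*Proof.* Inequality (2.1) is affine in each $\mu_k$. When every $\mu_k$ equals $0$ or $\omega/2$, it is (C) after relabelling. Part (b) is the case $\omega=1$, $\mu_k=s_k\le\frac12$.

The inequality in (c) is affine in each $y_k$, so we may assume $y$ is the indicator of a set $I$. If $|I|\le1$, use $r_i\ge0$. Otherwise (2.1) gives $(\kappa y)_i+(\kappa y)_j\le2(r_i+r_j)$ for distinct $i,j\in I$, and we sum over such pairs. □

We use (2.1) in the following form. Suppose an expression is written as
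$$\sum_{i<j}\Big[\omega_{ij}\kappa_{ij}+\sum_{k\ne i,j}\mu_{ijk}(\kappa_{ik}+\kappa_{jk})\Big],\qquad \omega_{ij}\ge0,\quad 0\le2\mu_{ijk}\le\omega_{ij}.\tag{2.2}$$
Then it is at most $\sum W_ir_i$, where $W_i=\sum_{j\ne i}\omega_{ij}$ and $\omega_{ji}=\omega_{ij}$.

The next three propositions are needed only for Theorem C. They hold for every vector $s$ with $1>s_1\ge\dots\ge s_d\ge0$.

**Proposition 2.2** *Assume $\mathrm{Ric}_1\ge0$. If $\Phi_\nu=1$, then $\mathcal R_{\Phi_\nu}\ge0$. If in addition $\Theta>0$ and $\mathcal R_{\Phi_\nu}=0$, then $r_1=0$ and $s\cdot R\ge0$.*

*Proof.* Put $p_i=\phi_is_i$, so that $\sum p_i=1$ and $w_i=p_i(1-s_i)$. Let $l$ be the last index with $p_l>0$. If $l=2$, Lemma 2.1(b) applies. So let $l\ge3$, which means $\Theta>0$. Put $\tau=s_l$. Then $p_i=s_i$ for $i<l$, and $p_l\le\tau$. Split
$$s=\bar s+z,\qquad \bar s_i=\min(s_i,\tau),\qquad z_i=(s_i-\tau)_+ .$$

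We first treat $\bar s$. By (2.1) with $\omega=2\tau$, the numbers $\xi_i=2\tau r_i-(\kappa\bar s)_i$ satisfy $\xi_i+\xi_j\ge0$ for distinct $i,j\le l$. Since $p_i<1-s_j$ for $j\neq i$,
$$w_i\le p_i\sum_{j\ne i}p_j<\sum_{j\ne i}w_j\qquad(i\le l).\tag{2.3}$$
At most one of $\xi_1,\dots,\xi_l$ is negative, so $w\cdot\xi\ge0$. That is,
$$w\cdot\kappa\bar s\le2\tau\,w\cdot r.\tag{2.4}$$

Next we bound $w\cdot\kappa z$, in which only indices up to $l$ occur. Put $\zeta=p_l(\tau-p_l)$ and $\beta_{ij}=p_iz_j+p_jz_i$. Since $w_i=p_i\sum_{j\ne i}p_j-\zeta\delta_{il}$,
$$w\cdot\kappa z=\sum_{i<j}\big[p_ip_j(z_i+z_j)-\delta_{jl}\zeta z_i\big]\kappa_{ij}+\sum_{i<j<k}\big[p_k\beta_{ij}\kappa_{ij}+p_j\beta_{ik}\kappa_{ik}+p_i\beta_{jk}\kappa_{jk}\big].$$
The coefficients in the first sum are non-negative because $\zeta\le p_l\tau$. For $i<j<l$ we have $p_jz_i-p_iz_j=\tau(s_i-s_j)\ge0$. So the bracket in the second sum equals
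$$p_i\beta_{jk}(\kappa_{ik}+\kappa_{jk})+p_k\beta_{ij}\kappa_{ij}+p_k\tau(s_i-s_j)\kappa_{ik}.$$
Take $\mu_{ijk}=p_i\beta_{jk}$ for $i<j<k$, and collect all other terms into the $\omega$'s. This has the form (2.2), since
$$2\mu_{ijk}=2p_ip_jz_k+2p_ip_kz_j\le p_ip_j(z_i+z_j)+p_k\beta_{ij}\le\omega_{ij}.$$

A triple $i<j<k$ contributes to $W_i,W_j,W_k$ the amounts
$$2z_ip_jp_k,\qquad p_k\beta_{ij},\qquad p_k\tau(s_i-s_j).$$
Each is at most $2p_ip_jp_k$, and the first two are at most $2p_ip_jp_k-2\tau^2p_k$. Every index $a<l$ lies in a triple whose last index is $l$. Hence
$$\begin{aligned}W_a&\le\sum_{j\ne a}p_ap_j(z_a+z_j+1-p_a-p_j)-\zeta z_a-2\tau^2p_l\\&=(1-2\tau)w_a+\zeta\tau-2\tau^2p_l\ <\ (1-2\tau)w_a .\end{aligned}$$
For the last index, use $\tau(s_i-s_j)\le s_jz_i$ to get
$$W_l\le\sum_{i<l}(p_ip_l-\zeta)z_i+p_l\sum_{i<j<l}s_jz_i\le p_l(1-\tau)\sum_{i<l}z_i<(1-2\tau)w_l .$$
Here we used $\sum_{i<l}z_i=1-p_l-(l-1)\tau$. Together with (2.4), this gives
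$$\mathcal R_{\Phi_\nu}\ge\sum_{i\le l}\big[(1-2\tau)w_i-W_i\big]r_i\ge0,$$
and all the brackets are strictly positive.

Suppose $\mathcal R_{\Phi_\nu}=0$. Then $r_1=\dots=r_l=0$, so $\kappa_{ik}\le0$ for $i,k\le l$ by (2.1). Thus $R_i\ge\xi_i$ for $i\le l$, and $R_1+R_j\ge0$ for $2\le j\le l$. If $R_1$ were negative, (2.3) would give $w\cdot R>0$. So $R_1\ge0$, that is, $(\kappa s)_1\le0$.

Put $s'=(s_2,s_2,s_3,\dots,s_d)$. Lemma 2.1(c), applied to $s'/s_2$, gives
$$s\cdot\kappa s=s'\cdot\kappa s'+2(s_1-s_2)(\kappa s)_1\le2s_2\,r\cdot s'\le r\cdot s .$$
This says $s\cdot R\ge0$. □

**Proposition 2.3** *Assume $\mathrm{Ric}_1\ge0$ and $\sigma=\sum s_i<1$. Then $\mathcal R_{\Phi_d}\ge(1-\sigma)^2\,r\cdot s$. If $\mathcal R_{\Phi_d}=0$, then $s\cdot R\ge0$.*

*Proof.* We have
$$\sum s_i(\sigma-s_i)(\kappa s)_i\le\sigma\sum s_i(\sigma-s_i)r_i,\qquad s\cdot\kappa s\le2\sum s_i(\sigma-s_i)r_i .$$
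The first inequality is trivial if $s_2=0$, and is otherwise Proposition 2.2 for $s/\sigma$. The second follows from $\kappa_{ij}\le r_i+r_j$. Since $w_i=s_i(\sigma-s_i)+(1-\sigma)s_i$,
$$\mathcal R_{\Phi_d}\ge\sum s_ir_i\big[1-s_i-(2-\sigma)(\sigma-s_i)\big]\ge(1-\sigma)^2\,r\cdot s .$$
If $\mathcal R_{\Phi_d}=0$, all $s_ir_i$ vanish, and the second inequality gives $s\cdot\kappa s\le0$. □

**Proposition 2.4** *Assume $\mathrm{Ric}_1\ge0$. Given $\epsilon,b\in(0,1)$, put $\eta=\epsilon/(16d)$ and $\Phi=s_1+s_2+\eta\sum_{k\ge3}s_k$. There is $\delta>0$ such that $\mathcal R_\Phi\ge0$ whenever $s_1\le1-b$ and $\epsilon s_3\le\Theta\le\delta$.*

*Proof.* Take $\delta\le\eta$. Put $\beta=\sum_{k\ge3}s_k\le d\Theta/\epsilon$. Using $w_1=s_1(s_2+\Theta)$ and $w_2=s_2(s_1+\Theta)$, write $w\cdot\kappa s$ in the form (2.2) with
$$\omega_{12}=s_1s_2(1+\Theta),\qquad\mu_{12k}=w_2s_k+w_ks_2,$$
$$\omega_{1k}=(s_1-s_2)(\Theta s_k+w_k),\qquad\omega_{jk}=w_js_k+w_ks_j\qquad(j,k\ge3),$$
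and all other coefficients zero. For small $\delta$ we have $2\mu_{12k}\le4s_2s_k\le\omega_{12}$, and
$$\begin{aligned}w_1-W_1&\ge s_1(1-s_2)\Theta-(\Theta+\eta)\beta\ge\tfrac18\Theta-\tfrac18\Theta=0,\\ w_2-W_2&=s_2(1-s_1)\Theta\ge0,\\ w_k-W_k&\ge s_k\big[b\eta(1-s_k)-\Theta-2\eta\beta\big]\ge0\qquad(k\geq 3).\end{aligned}$$
Hence $\mathcal R_\Phi\ge\sum(w_i-W_i)r_i\ge0$. □

# 3 Evolution equations

Let $\Sigma_t$ be a mean curvature flow of graphs, parametrized by $F$ with $\partial_tF=H$. At a point of $\Sigma_t$ we use the tangent and normal frames
$$e_i=\frac{a_i+\lambda_ib_i}{\sqrt{1+\lambda_i^2}},\qquad e_{n+i}=\frac{b_i-\lambda_ia_i}{\sqrt{1+\lambda_i^2}} .$$
Put $h_{ijk}=\langle A(e_j,e_k),e_{n+i}\rangle$, where $A$ is the second fundamental form. We set $h_{ijk}=0$ if $i>m$, $j>n$ or $k>n$. Note that $h_{ijk}=h_{ikj}$.

Let $T$ be the pull-back to $\Sigma_t$ of the metric of $\Sigma_2$. Its eigenvalues are the $s_i$. In an evolving orthonormal frame that agrees with $\{e_i\}$ at the given point,
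$$\nabla_kT_{ij}=c_ih_{ijk}+c_jh_{jik},\qquad(\partial_t-\Delta)T_{ii}=-2\sum_{j,k}(1-s_i-s_j)h_{jik}^2-2c_i^2R_i .\tag{3.1}$$
The last term is absent for $i>d$. These are the formulas of Tsui and Wang [16, (3.7)] for the tensor $g-2T$, with $g$ the induced metric. They appear in this frame in [9, §3.1] and [15, §3].

Let $v=\prod\sqrt{1+\lambda_i^2}$ be the area element of the graph, and put $u=\log v=-\frac12\log\det(I-T)\ge0$. The following inequality is essentially known; see [19] and [5].

**Proposition 3.1** *Where $\lambda_1\lambda_2\le1$, there is $\gamma=\gamma(n)>0$ such that*
$$(\partial_t-\Delta)u\le-\gamma\big(|A|^2+|\nabla u|^2\big)-s\cdot R .\tag{3.2}$$
*Moreover, $|s\cdot R|$ is bounded by a constant depending only on $M$.*

*Proof.* The last claim holds because $0\le s_i<1$. From (3.1), $\nabla_ku=\sum_i\lambda_ih_{iik}$ and
$$\begin{aligned}(\partial_t-\Delta)u&=\frac12\sum_i\frac{(\partial_t-\Delta)T_{ii}}{1-s_i}-\frac12\sum_{i,j,k}\frac{(\nabla_kT_{ij})^2}{(1-s_i)(1-s_j)}\\&=-\Big[|A|^2+\sum_{i\ne j,\,k}\lambda_i\lambda_jh_{ijk}h_{jik}\Big]-\sum_{i,k}\lambda_i^2h_{iik}^2-s\cdot R .\end{aligned}$$
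Here $\sum\lambda_i^2h_{iik}^2\ge|\nabla u|^2/n$. Put $B_{ijk}=h_{ijk}+h_{jik}$. Since $X^2+Y^2+2\theta XY\ge\frac12(X+Y)^2$ for $\theta\in[0,1]$, the bracket is at least $\frac14|B|^2$. The identity $2h_{ijk}=B_{ijk}+B_{ikj}-B_{jki}$ gives $\frac14|B|^2\ge\frac19|A|^2$. □

An admissible function $\Phi$ need not be smooth on $\Sigma_t$, so we use barriers. Given a point of the flow, extend $\{e_i\}$ by parallel transport along radial geodesics and then in time. Put $\tilde\Phi=\sum\phi_iT(e_i,e_i)$. By Ky Fan's inequality $\tilde\Phi\le\Phi$, with equality at the given point.

**Proposition 3.2** *Let $\Phi$ be admissible.*

*(a) If $\Phi\le1$ at the given point, then at that point*
$$(\partial_t-\Delta)\tilde\Phi\le C|\nabla\tilde\Phi|-2\mathcal R_\Phi,\tag{3.3}$$
*where $C$ depends only on the dimensions and on bounds for $\lambda_1$ and $|A|$.*

*(b) Suppose $\mathcal R_\Phi\ge0$ on $\{\Phi=1\}\subset\mathfrak G'$. Then, as long as the flow is a smooth graph, the conditions $\Phi\le1$ and $\Phi<1$ persist. If $\Phi\le1$ initially and $\Phi=1$ somewhere at a time $t_0>0$, then $\Phi\equiv1$ for $t\le t_0$.*

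*Proof.* At the given point, (3.1) gives
$$\nabla_k\tilde\Phi=2\sum_i\phi_ic_ih_{iik},\qquad(\partial_t-\Delta)\tilde\Phi=-2\sum_{i,j,k}\phi_i(1-s_i-s_j)h_{jik}^2-2\mathcal R_\Phi.\tag{3.4}$$
If $\Phi\le1$, the terms with $i\ne j$ are non-positive. So are the terms with $i=j$, unless $s_1>\frac12$.

In that case fix $k$, and put $x_i=h_{iik}$ and $\xi=\sum\phi_ic_ix_i$. For $j\ge2$ we have $s_j\le1-s_1$, and also $\sum_{j\ge2}\phi_js_j\le1-s_1$. Therefore
$$\sum_{j\ge2}\frac{\phi_jc_j^2}{1-2s_j}\le\frac{s_1}{2s_1-1}\sum_{j\ge2}\phi_js_j\le\frac{c_1^2}{2s_1-1}.$$
By the Cauchy–Schwarz inequality,
$$\sum_i\phi_i(1-2s_i)x_i^2\ge(2s_1-1)\Big[\Big(\frac\xi{c_1}-x_1\Big)^2-x_1^2\Big]\ge-\frac{2|\xi||x_1|}{c_1}.$$
This proves (a).

For (b), work on a compact time interval, where $\lambda_1$ and $|A|$ are bounded. We claim that at every point
$$(\partial_t-\Delta)\tilde\Phi\le C|\nabla\tilde\Phi|+C|1-\Phi| .\tag{3.5}$$
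The right sides of (3.4) are bounded, so only points with $|1-\Phi|$ small matter. There, replacing $s$ by $s/\Phi$ while keeping $h$, $r$, $\kappa$ fixed changes those right sides by $O(|1-\Phi|)$. The algebraic inequality just proved, applied to $s/\Phi$, gives (3.5).

The weak and strong maximum principles hold for inequalities in the barrier sense [3, 4]. Applied to $1-\Phi$, they give (b). □

Finally we need a variant of Huisken's monotonicity formula [7]. Embed $\Sigma_1$ and $\Sigma_2$ isometrically in Euclidean spaces, and $M$ in their product. Then $\partial_tF=\vec H+E$, where $\vec H$ is the Euclidean mean curvature, $E$ is normal to $\Sigma_t$, and $|E|\le C(M)$. For an orthogonal projection $P$ of the Euclidean space, a point $y_0$ and a number $\alpha$, put
$$X=P(F-y_0),\qquad\tau=t_0-t,\qquad\rho=(4\pi\tau)^{-\alpha/2}e^{-|X|^2/4\tau}.$$

**Proposition 3.3** *For every smooth $\psi\ge0$,*
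$$\frac d{dt}\int_{\Sigma_t}\psi\rho\le\int_{\Sigma_t}\Big[(\partial_t-\Delta)\psi+C(M)\psi+\frac{\alpha-\sum_i|Pe_i|^2}{2\tau}\,\psi\Big]\rho .\tag{3.6}$$

*Proof.* View $\rho$ as a function on the Euclidean space. We have $\Delta\rho=\mathrm{tr}_{\Sigma_t}D^2\rho+D\rho\cdot\vec H$, and the area form evolves by the factor $-\vec H\cdot(\vec H+E)$. After integration by parts, the left side of (3.6) equals
$$\int\rho\,(\partial_t-\Delta)\psi+\psi\Big[\rho_t+\mathrm{tr}_{\Sigma_t}D^2\rho+\frac{|D^\perp\rho|^2}\rho-\rho\Big|\vec H+\frac E2-\frac{D^\perp\rho}\rho\Big|^2+\frac{\rho|E|^2}4\Big].$$
Now $D\rho=-\rho X/2\tau$ and $D^2\rho=\rho\,(X\otimes X/4\tau^2-P/2\tau)$. So the first three terms in the bracket add up to $\rho\,(\alpha-\sum|Pe_i|^2)/2\tau$. □

# 4 Estimates uniform in time

In this section $\Sigma_t$, $0\le t<t_*\le\infty$, is a smooth mean curvature flow of graphs with $\lambda_1\lambda_2\le1$. No curvature condition is imposed on $M$. Let $d\mu_t=v\,d\mathrm{vol}_{\Sigma_1}$ be the area measure of $\Sigma_t$, projected to $\Sigma_1$.

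We use the trace inequality of Meyers and Ziemer [10]. It says that if a Radon measure $\mu$ on $\mathbb R^n$ satisfies $\mu(B_\varrho)\le K\varrho^{n-1}$ for all balls, then
$$\int|\psi|\,d\mu\le C(n)K\int|D\psi|\,dx\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^n).$$

**Proposition 4.1** *The function $u$ is bounded on $[0,t_*)$. For $t\ge3$, the bound depends only on $M$ and the area of $\Sigma_0$.*

*Proof.* By (3.2) and the maximum principle, $u\le\max_{\Sigma_0}u+Ct$. So it suffices to prove the second assertion. Below, constants depend only on $M$ and the area of $\Sigma_0$, which bounds the area of every $\Sigma_t$.

*Step 1.* We claim that
$$\mu_{t_1}(B_\varrho(x_0))\le C\varrho^{n-1}\qquad\text{for }t_1\ge1,\ \varrho\le1,\ x_0\in\Sigma_1.\tag{4.1}$$
Apply (3.6) with $\psi=1$, $\alpha=n-1$ and $t_0=t_1+\varrho^2$. Let $P$ be the projection onto the Euclidean space containing $\Sigma_1$, and let $Py_0=x_0$. Since $|Pe_i|^2=1-s_i$,
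$$\alpha-\sum|Pe_i|^2=\sum s_i-1\le\sum_{i\ge2}s_i .$$

The product $v\sum_{i\ge2}s_i$ is bounded by a dimensional constant. This is clear if $\lambda_1\le1$. If $\lambda_1>1$, then $\lambda_i\le1/\lambda_1$ for $i\ge2$, so $v\le2^{n/2}\lambda_1$ and $s_i\le\lambda_1^{-2}$.

Because $\rho$ depends only on the point of $\Sigma_1$, the function $I(t)=\int\rho\,d\mu_t$ satisfies
$$I'\le CI+\frac C\tau\int_{\Sigma_1}\rho\,d\mathrm{vol}_{\Sigma_1}\le CI+C\tau^{-1/2}.$$
The last term is integrable up to $\tau=0$, and $I(t_1-1)\le C$. Hence $I(t_1)\le C$, which gives (4.1).

*Step 2.* By (4.1), the trace inequality and a finite partition of unity,
$$\int u\,d\mu_t\le C\int_{\Sigma_1}\big(|Du|+u\big)\,d\mathrm{vol}_{\Sigma_1}\qquad(t\ge1),$$
where $D$ is the gradient on $\Sigma_1$. We have $|Du|\le v|\nabla u|$ and $u\le v$. So $y(t)=\int u\,d\mu_t$ satisfies
$$y\le C+C\int|\nabla u|\,d\mu_t\le C+C\Big(\int|\nabla u|^2d\mu_t\Big)^{1/2}.$$
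On the other hand, (3.2) and $u\ge0$ give $y'\le C-\gamma\int|\nabla u|^2d\mu_t$. Thus $y'\le C-y^2/C$ for $t\ge1$. It follows that $y(t)\le C$ for $t\ge2$, whatever the value of $y(1)$.

*Step 3.* Let $t_0\ge3$ and $y_0\in\Sigma_{t_0}$. Apply (3.6) with $P=\mathrm{id}$, $\alpha=n$ and $\psi=1+u$. Since $(\partial_t-\Delta)\psi\le C\psi$, integration over $[t_0-1,t_0)$ gives
$$1+u(y_0,t_0)\le C\int(1+u)\,d\mu_{t_0-1}\le C.$$
□

The next proof adapts the blow-up argument of Wang [17].

**Proposition 4.2** *$|A|$ is bounded on $[0,t_*)$.*

*Proof.* Suppose not. Choose points at times $t_j$ where $|A|$ attains its maximum $Q_j$ over $[0,t_j]$, with $Q_j\to\infty$. Rescale parabolically by $Q_j$ around these points. By Proposition 4.1 and the standard higher derivative estimates, a subsequence converges smoothly on compact sets to a flow $\Gamma_t\subset\mathbb R^n\times\mathbb R^m$, $t\le0$. The limit consists of entire graphs with uniformly bounded gradient and $\lambda_1\lambda_2\le1$. It has $|A|\le1$, with $|A|=1$ at the origin at time $0$.

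Let $\rho$ be the $n$-dimensional backward heat kernel centred at $(0,0)$. By Huisken's formula, $G(t)=\int_{\Gamma_t}\rho$ is non-increasing, and $G(t)\to1$ as $t\to0$. It is bounded because the gradient is bounded. The weighted formula and (3.2), now with $R=0$, give
$$\frac d{dt}\int_{\Gamma_t}u\rho\le-\gamma\int_{\Gamma_t}|A|^2\rho .$$
Since $u$ is bounded, there are times $t_j\to-\infty$ with $|t_j|\int_{\Gamma_{t_j}}|A|^2\rho\to0$.

Write $|t_j|^{-1/2}\Gamma_{t_j}$ as the graph of $g_j$. The maps $g_j$ are uniformly Lipschitz, and $g_j(0)$ is bounded because $G\ge1$. Hence $D^2g_j\to0$ in $L^2_{\rm loc}$. A subsequence converges to an affine map, locally uniformly and in $W^{1,2}_{\rm loc}$. By dominated convergence, $G(t_j)$ tends to the Gaussian area of a plane, which is at most $1$.

Thus $G\equiv1$, and $\Gamma_t=\sqrt{-t}\,\Gamma_{-1}$ for $t<0$. Since $|A|\le1$ as $t\to0$, this forces $A\equiv0$, a contradiction. □

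# 5 Proofs of the theorems

**Proof of sufficiency in Theorem A, and of Theorem B.** Assume (C), and let $f$ be area non-increasing. Let $[0,t_*)$ be the maximal interval on which the flow is a smooth graph. By Lemma 2.1(b), Proposition 3.2(b) applies to $\Phi_2$. This gives all the invariance statements of Theorem A on $[0,t_*)$.

Propositions 4.1 and 4.2 then bound $df_t$ and $A$, and the standard estimates bound all higher derivatives. Hence $t_*=\infty$, and the bounds are uniform in time.

The integral $\int_0^\infty\!\int_{\Sigma_t}|H|^2$ is at most the area of $\Sigma_0$, and $\frac d{dt}\int_{\Sigma_t}|H|^2$ is bounded. So $\int_{\Sigma_t}|H|^2\to0$. The Arzelà–Ascoli theorem gives the subsequential limits, and they are minimal.

Simon's theorem [14] states that, in a real analytic manifold, a smooth flow that converges smoothly along a sequence of times $t_j\to\infty$ to a closed minimal submanifold converges to it as $t\to\infty$. This gives the last assertion. □

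**Proof of necessity in Theorem A.** Suppose that $\Lambda\ne1$, or that $\Lambda=1$ and (C) fails. We construct a flow that leaves $\{\lambda_1\lambda_2<\Lambda\}$. Put
$$J=\log(\lambda_1\lambda_2)=\frac12\sum_{i=1}^2\log\frac{s_i}{1-s_i}.$$
This is a smooth function of $T$ where $\lambda_2>\lambda_3$, and $J_i:=\partial J/\partial s_i=1/(2c_i^2)$ for $i=1,2$. By (3.1), the values of $\nabla J$ and $(\partial_t-\Delta)J$ at a point depend only on the tangent plane and on $h$.

*Step 1.* We choose a plane with $\lambda_1\lambda_2=\Lambda$ and $\lambda_2>\lambda_3$, and a tensor $h$, such that
$$\nabla J=0,\qquad(\partial_t-\Delta)J>0.\tag{5.1}$$

If $\Lambda=1$, take $q$ and frames for which (C) fails. Let $s_1=s_2=\frac12$, let $s_3=\dots=s_q$ be slightly less than $\frac12$, and let the other $s_i$ vanish. With $h=0$ we get $\nabla J=0$ and $(\partial_t-\Delta)J=-(R_1+R_2)>0$.

If $\Lambda\ne1$, take $\lambda_1>\lambda_2>0=\lambda_3$ with $\lambda_1\lambda_2=\Lambda$. Then $\Theta\ne0$. For a real parameter $z$, set
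$$h_{111}=-c_1,\qquad h_{212}=h_{221}=c_2,\qquad h_{122}=z,$$
and let all other components vanish. Then $\nabla J=0$. In $(\partial_t-\Delta)J$, the parameter $z$ enters only through
$$J_2\,(\partial_t-\Delta)T_{22}\qquad\text{and}\qquad-2\,\frac{J_1-J_2}{s_1-s_2}\,(\nabla_2T_{12})^2 .$$
Since $c_1^2-c_2^2=(s_1-s_2)\Theta$, we find, up to terms independent of $z$,
$$(\partial_t-\Delta)J=-\frac{\Theta z^2}{c_2^2}+\frac{\Theta\,(c_1z+c_2^2)^2}{c_1^2c_2^2}+\cdots=\frac{2\Theta}{c_1}\,z+\cdots .$$
This is positive for a suitable $z$.

*Step 2.* Let the chosen plane be the graph of $L:T_{x_0}\Sigma_1\to T_{y_0}\Sigma_2$. In normal coordinates adapted to $\{a_i\}$ and $\{b_i\}$, put
$$f(x)=Lx+Q_2(x)+Q_3(x)\,b_1 .$$
Here $Q_2$ is the quadratic map that realizes $h$, and $Q_3$ is a homogeneous cubic polynomial. The cubic term does not affect (5.1), and it changes $J$ by $\partial_1Q_3/\lambda_1+O(|x|^3)$. As $\partial_1Q_3$ is an arbitrary quadratic form, we can arrange that
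$$J=\log\Lambda-\epsilon|x|^2+O(|x|^3).$$
Then $\Delta J(x_0)=O(\epsilon)$, so $\partial_tJ>0$ at $x_0$ if $\epsilon>0$ is small. Also $\lambda_1\lambda_2\le\Lambda$ on a small ball $B_\varrho(x_0)$.

*Step 3.* Shrink $\varrho$ so that non-zero Jacobi fields that vanish at $x_0$ have strictly increasing length along radial geodesics in this ball. Choose a smooth function $\chi$ with $0\le\chi(r)\le r$ and $|\chi'|\le1$, such that $\chi(r)=r$ near $0$ and $\chi(r)=0$ for $r\ge\varrho/2$. For $\theta\in(0,1]$ and unit vectors $e$, define $\Psi_\theta:\Sigma_1\to B_\varrho(x_0)$ by
$$\Psi_\theta(\exp_{x_0}re)=\exp_{x_0}\big(\theta\chi(r)e\big)\qquad(r<\varrho),$$
and $\Psi_\theta=x_0$ elsewhere. Then $|d\Psi_\theta|<1$ for $\theta<1$, so $f\circ\Psi_\theta$ satisfies $\lambda_1\lambda_2<\Lambda$.

The map $f\circ\Psi_1$ agrees with $f$ near $x_0$. Its flow therefore has $\lambda_1\lambda_2>\Lambda$ somewhere at a small positive time. By continuous dependence on the initial data, so does the flow of $f\circ\Psi_\theta$ for $\theta<1$ close to $1$. □

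**Proof of Theorem C.** By Theorem A we may restart the flow at a positive time and assume that $f$ is area-decreasing.

*Step 1. The limits are area-decreasing.* Choose $\epsilon\in(0,1)$ such that $s_1+s_2+\epsilon s_3<1$ initially, where $s_3=0$ if $d=2$. By Propositions 2.2 and 3.2(b), this inequality persists, so $\epsilon s_3<\Theta$ for all time. By Theorem B, $s_1\le1-b$ for some $b>0$.

Take $\Phi$ and $\delta$ from Proposition 2.4. Then $\Theta/2\le1-\Phi\le\Theta$. At a spatial maximum of $\Phi$ with $\Phi\ge1-\delta/2$, we have $\mathcal R_\Phi\ge0$, and (3.3) gives $\partial_t\tilde\Phi\le0$. Therefore
$$\Phi\le\max\Big\{1-\frac\delta2,\ \max_{\Sigma_0}\Phi\Big\}<1$$
for all time. So $\Theta$ has a uniform positive lower bound.

*Step 2. The limits are totally geodesic.* Let $\Sigma_\infty$ be a limit, regarded as a static flow. The maximum of $\Phi_\nu$ on $\Sigma_\infty$ is continuous in $\nu$, and it is less than $1$ for $\nu=2$. Hence one of the following cases occurs.

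(i) $\max\Phi_\nu=1$ for some $\nu\in(2,d]$. Propositions 2.2 and 3.2(b) give $\Phi_\nu\equiv1$. Each barrier then has a local maximum at its base point, so (3.3) gives $\mathcal R_{\Phi_\nu}\le0$. By Proposition 2.2, $r_1=0$ and $s\cdot R\ge0$ everywhere.

(ii) $\max\Phi_d<1$. The function $\Phi_d=\mathrm{tr}\,T$ is smooth. By (3.3), Proposition 2.3 and the strong maximum principle, it is constant and $\mathcal R_{\Phi_d}=0$. By Proposition 2.3, $r\cdot s=0$ and $s\cdot R\ge0$ everywhere.

In both cases (3.2) gives $\Delta u\ge\gamma|A|^2$ on $\Sigma_\infty$. Integrating, we get $A\equiv0$.

*Step 3.* Suppose $\mathrm{Ric}_1>0$ at some point. Then (i) is impossible. In (ii), $s=0$ at that point, so the constant $\Phi_d$ is zero. Thus the limit is a constant map, with value $y_0$ say.

Let $\varphi$ be the squared distance to $y_0$, which is convex on a small ball of $\Sigma_2$. Let $\pi_2:M\to\Sigma_2$ be the projection. While the image of $f_t$ lies in this ball,
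$$(\partial_t-\Delta)(\varphi\circ\pi_2)=-\sum_i\mathrm{Hess}\,\varphi\,(d\pi_2e_i,d\pi_2e_i)\le0 .$$
So once the image enters a small ball about $y_0$, it stays there. Hence $f_t\to y_0$ uniformly, and the convergence is smooth by Theorem B. □

**Proof of the Corollary.** In (a), let $\mathrm{Ric}_1=E\,g_1$. Since the sectional curvature is non-negative, each sum $\sum_{k\le q,\,k\neq i}K_1(a_i,a_k)$ is at most $E$, and likewise for the $b_i$. So (C) holds and Theorem C applies.

In (b), multiply the metric of $\Sigma_2$ by $\epsilon^2$. This multiplies $\lambda_1\lambda_2$ by $\epsilon^2$ and $K_2$ by $\epsilon^{-2}$. For small $\epsilon$, the map $f$ is area-decreasing and (C) holds. □

We close with the two examples announced in the introduction.

*Analyticity is needed for convergence of the whole flow.* There is a smooth function $V>0$ on a closed surface $Y$ with a trajectory of $\dot y=-\nabla V$ that does not converge [11, Chapter 1]. Let
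$$\Sigma_1=S^1\times S^2,\qquad\Sigma_2=\big(S^1\times Y,\ (e^{2V}-1)\,d\theta^2+g_Y\big).$$
The maps $f_t(\theta,x)=(\theta,y(t))$ have $\lambda_2=0$. Their graphs have mean curvature $-\nabla V$, so they form a flow that does not converge. If the factor $S^2$ has radius $\varrho$, the left side of (C) exceeds the $K_1$-part of the right side by at least $1/(2\varrho^2)$. So (C) holds for small $\varrho$.

*The Ricci hypothesis is needed in Theorem C.* Two surfaces of curvature $-1$ satisfy (C). As noted in [13], a non-constant holomorphic map between them with a branch point is area-decreasing and has a minimal graph. This graph is not totally geodesic, since the singular values are not constant.
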